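\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Mbar}{\overline{M}_2}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\phibar}{\overline{\varphi}}
\newcommand{\lambdabar}{\overline{\lambda}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of convergence for approximations of\\
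Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertazzi, Bierkens and Dobson introduced discretisations of piecewise
deterministic Markov processes in which the flow, the event rates and the jump
kernels may all be inexact. They showed that the scheme of order $p$ with step
size $\delta$ has error $O(\delta^p)$ in Wasserstein distance. We give a short
proof of this theorem, which treats all orders at once and never couples the
scheme with the process. The product rule gives an exact formula for the error
caused by inexact rates, and one Lipschitz estimate on the semigroup bounds it.
For $p\geq2$ the moment assumption on the rate error has to be understood as
holding after events as well as at mesh points, and we show by an example that
the theorem is false otherwise. The same formula also gives error bounds in
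total variation and uniformly in time.
\end{abstract}

\section{Introduction}

A piecewise deterministic Markov process (PDMP) \cite{Davis} follows an ordinary
differential equation and jumps at random times, at rates that depend on its
state. Such processes are used as models in biology and, like the Zig-Zag
sampler \cite{ZZ}, as Monte Carlo algorithms. Often the flow, the event times or
the jumps cannot be simulated exactly. For this situation Bertazzi, Bierkens and
Dobson \cite{BBD} proposed a fully discrete (FD) scheme of order one and
partially discrete (PD) schemes of every order $p$. Their main convergence
result, \cite[Theorem 4.9]{BBD}, covers all these schemes and allows errors in
all three characteristics. It states that the Wasserstein error at a fixed time
is $O(\delta^p)$.

The proof in \cite{BBD} runs the scheme and the PDMP together. For $p=1$ it
distinguishes four cases, according to which of the two has an event in the
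current step, and estimates each through a further decomposition
\cite[Lemmas A.4--A.7]{BBD}. A second coupling, with three more cases and an
induction on $p$, handles higher orders. The cases arise because the two
processes start a step at different points and need not jump together.

We avoid this by following only the scheme. Let $\cP_t$ be the semigroup of the
PDMP, let $f$ be Lipschitz, and observe $u_t=\cP_{T-t}f$ along the scheme. The
error at time $T$ is the expected total change of this quantity. Cut each time
step at the events of the scheme, and call the pieces \emph{stages}. A stage that
uses approximations of order $q$ changes the expectation by $O(\delta^{q+1})$.
The stage that follows $j$ events has order $p-j$ and takes place with
probability $O(\delta^j)$. Each stage therefore costs $O(\delta^{p+1})$, and the
theorem follows by summation. The estimate for one stage rests on an identity
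(Lemma~\ref{lem:identity}) and on the Lipschitz continuity of $u_t$
(Lemma~\ref{lem:lip}). The complete argument is Section~\ref{sec:proof}, and it
uses no result of \cite{BBD}.

Theorem~\ref{thm:main} gives the conclusion of \cite[Theorem 4.9]{BBD} for all
the schemes, all orders and all meshes, and also contains its variant for bounded
rates \cite[Proposition 4.13]{BBD}. One hypothesis needs care. For $p\geq2$, a
moment bound that is printed in \cite{BBD} for mesh points is also required just
after events. Note~\ref{note:compare} explains this, and
Example~\ref{ex:counter} shows that no proof can do without it. As by-products we
obtain versions of the two companion results of \cite{BBD}, on total variation
and on long times, with the moment conditions that our computation produces.

\subsection*{Related works}
The schemes, including the idea of lowering the order after each event, are due
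to \cite{BBD}, whose arXiv numbering we follow. Other approximations of PDMPs are
analysed in \cite{Riedler,LTT}.

Evaluating the solution of the backward equation along a scheme is the classical
method of Talay and Tubaro \cite{TT}. Rudolf and Schweizer \cite{RS} give the
corresponding Wasserstein perturbation bound for Markov chains. For PDMPs the
method appears in \cite[Section 8]{BBD}, for first order schemes with exact flow
and jumps, and in \cite{BDM,AB} for other schemes. Closest in spirit is the work
of Bally, Goreac and Rabiet \cite{BGR}. They prove that semigroups with state
dependent jump intensity preserve smoothness, and compare two such semigroups by
Duhamel's formula. Lemma~\ref{lem:identity} is a form of that formula, stopped at
the first event. Stability estimates in $L^1$, akin to Lemma~\ref{lem:lip}, go
back to Graham \cite{Graham}. Total variation bounds between two PDMPs with a
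common flow are obtained by coupling in \cite{DGM}.

We claim no novelty for these tools. Our contribution is to apply them stage by
stage, after truncating the rates. This yields every order $p$ from Lipschitz
regularity alone, without any expansion of the semigroup. Unlike \cite{BBD}, we
do not exhibit a coupling that can be simulated.

\subsection*{Organisation of the paper}
Sections~\ref{sec:notation} and~\ref{sec:algorithms} fix the notation and
describe the schemes. The assumptions and results are in
Section~\ref{sec:results}, followed by two examples in
Section~\ref{sec:examples}. The main theorem is proved in
Section~\ref{sec:proof}, and the two by-products in Sections~\ref{sec:prooftv}
and~\ref{sec:prooflong}.

\section{Notation}\label{sec:notation}

The state space $E$ is a Borel subset of a finite dimensional space with norm
$\|\cdot\|$. All maps are measurable, and $\Lip(g)$ is the Lipschitz constant of
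$g$. For a kernel $Q$ we write $Qg(x)=\int g(y)Q(x,\dd y)$. The Wasserstein
distance $\cW_1(\mu,\nu)$ is the infimum of $\EE\|X-Y\|$ over all pairs with
$X\sim\mu$ and $Y\sim\nu$. The Kantorovich--Rubinstein theorem
\cite[Theorem 1.14]{Villani} states that
\begin{equation}\label{eq:KR}
 \cW_1(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:\ f\text{ bounded},\ \Lip(f)\leq1\}.
\end{equation}
We normalise total variation as
$d_{TV}(\mu,\nu)=\sup_{0\leq f\leq1}|\mu(f)-\nu(f)|$.

Given bounded functions $\ell_1,\dots,\ell_m:[0,h]\to[0,\infty)$, put
$S_\ell(s)=\exp(-\int_0^s\sum_i\ell_i(r)\,\dd r)$. A pair $(\tau,I)$ is
\emph{drawn with rates $\ell_i$} if
\[
 \PP(\tau\in\dd s,\ I=i)=\ell_i(s)S_\ell(s)\,\dd s\quad(0\leq s<h),
 \qquad \PP(\tau\geq h)=S_\ell(h).
\]

\section{Algorithms}\label{sec:algorithms}

Let $\Phi$ be a Lipschitz vector field whose flow $\varphi_t$ maps $E$ into
itself. For $i=1,\dots,m$ let $\lambda_i:E\to[0,\infty)$ be continuous, and let
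$Q_i(x,\cdot)$ be the law of $F_i(x,U)$, where $U$ is an auxiliary random
variable. Each jump uses an independent copy of $U$. We set
\[
 \lambda=\sum_i\lambda_i,\qquad J_ig=Q_ig-g .
\]
From a state $x$, the PDMP $(Z_t)$ draws $(\tau,I)$ with rates
$s\mapsto\lambda_i(\varphi_s(x))$, follows the flow for time $\tau$, jumps to
$F_I(\varphi_\tau(x),U)$, and starts afresh. We take it to be non-explosive and
write $\cP_tf(x)=\EE_xf(Z_t)$.

Fix an initial state $z$, a horizon $T$, an integer $p\geq1$ and $\delta_0>0$. A
\emph{mesh} is a sequence $0=t_0<\dots<t_N=T$ with
$\delta_n=t_n-t_{n-1}\leq\delta_0$. For $1\leq q\leq p$ we are given
approximations $\phibar^q_s(x)\in E$, $\lambdabar^q_i(x,s)\geq0$ and
$\Fbar^q_i(x,U)\in E$. They may depend on the current step size, which we omit
from the notation. We also put $\phibar^0=\phibar^1$ and $\lambdabar^0_i=0$.

A \emph{stage of order $q$} starts from a state $x$ at a time
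$t\in[t_{n-1},t_n)$. With $h=t_n-t$, it draws $(\tau,I)$ with rates
$\lambdabar^q_i(x,\cdot)$ and ends at
\begin{equation}\label{eq:stage}
 (t',\overline x')=
 \begin{cases}
  \big(t+\tau,\ \Fbar^q_I(\phibar^q_\tau(x),U)\big)&\text{if }\tau<h
      \quad\text{(an \emph{event})},\\
  \big(t+h,\ \phibar^q_h(x)\big)&\text{otherwise}.
 \end{cases}
\end{equation}
A stage of order $0$ has no event. Both schemes start at $\Zbar_0=z$.

\subsection{Partially discrete schemes}
The $n$th step of the PD scheme of order $p$ begins with a stage of order $p$
from $(t_{n-1},\Zbar_{t_{n-1}})$. A stage of order $q$ that ends with an event is
followed by a stage of order $q-1$. The state reached at time $t_n$ is
$\Zbar_{t_n}$. This is \cite[Algorithm 3]{BBD} for $p=1$. For $p\geq2$ it is
\cite[Algorithms 4 and 5]{BBD}, with flow times as described in
\cite[Section 3.3]{BBD}, so that they add up to $\delta_n$.

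For $0\leq j\leq p$, let $A_{n,j}$ be the set on which step $n$ has at least $j$
events. On this set let $Y_{n,j}$ be the starting state of the stage of order
$p-j$. Thus $\PP(A_{n,0})=1$ and $Y_{n,0}=\Zbar_{t_{n-1}}$.

\subsection{The fully discrete scheme}
Here $p=1$, and the jump is postponed to the end of the step
\cite[Algorithm 2]{BBD}. Given $x=Y_{n,0}=\Zbar_{t_{n-1}}$, draw $(\tau,I)$ with
rates $\lambdabar^1_i(x,\cdot)$. Set
$\Zbar_{t_n}=\Fbar^1_I(\phibar^1_{\delta_n}(x),U)$ if $\tau<\delta_n$, and
$\Zbar_{t_n}=\phibar^1_{\delta_n}(x)$ otherwise.

For either scheme, $\overline\cP_T(z,\cdot)$ denotes the law of $\Zbar_T$.

\section{Main results}\label{sec:results}

\subsection{Error bounds in Wasserstein distance}

The first assumption concerns the PDMP, the second the accuracy of the
approximations, and the third the region that the two processes visit.

\begin{assumption}\label{ass:pdmp}
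We have $\Lip(\Phi)\leq C$ and $\Lip(\lambda_i)\leq D_4$. Moreover, for all $i$,
all $x,y\in E$ and $0\leq s\leq\delta\leq\delta_0$,
\begin{enumerate}[(a),itemsep=0pt]
 \item $\EE\|F_i(x,U)-x\|\leq D_1$;
 \item $\EE\|F_i(x,U)-F_i(y,U)\|\leq D_2\|x-y\|$;
 \item $\EE\|\varphi_{\delta-s}(F_i(\varphi_s(x),U))-F_i(\varphi_\delta(x),U)\|
        \leq D_3\delta$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:approx}
There are constants $\tilde C,M_1$ and a function $\Mbar:E\to[0,\infty)$ such
that, for every step size $\delta\leq\delta_0$ and all $i$, $x\in E$,
$0\leq s\leq\delta$ and $1\leq q\leq p$,
\begin{enumerate}[(a),itemsep=0pt]
 \item $\|\phibar^q_s(x)-\varphi_s(x)\|\leq\tilde Cs^{q+1}$;
 \item $\EE\|\Fbar^q_i(x,U)-F_i(x,U)\|\leq M_1\delta^q$;
 \item $|\lambdabar^q_i(x,s)-\lambda_i(\varphi_s(x))|\leq\delta^q\Mbar(x)$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:bounds}
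There are constants $B,M_2$ such that the following hold for every mesh, every
$n\leq N$ and $0\leq j<p$.
\begin{enumerate}[(a),itemsep=0pt]
 \item Either the $\lambda_i$ are bounded, or almost surely
 $\sup_{t\leq T}\|Z_t\|\leq B$ and $\|Y_{n,j}\|\leq B$ on $A_{n,j}$.
 \item $\EE[\Mbar(Y_{n,j})\one_{A_{n,j}}]\leq M_2\,\PP(A_{n,j})$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{note:compare}
Assumptions~\ref{ass:pdmp} and~\ref{ass:approx} are
\cite[Assumptions 4.1--4.5 and 4.6(a)]{BBD}. The second alternative in
Assumption~\ref{ass:bounds}(a) follows from \cite[Assumption 4.7]{BBD}. The first
is the setting of \cite[Proposition 4.13]{BBD}, without the moment condition
imposed there. As in the proofs in \cite{BBD}, the bounds are uniform over
$[0,T]$ and over meshes.

For $p=1$, Assumption~\ref{ass:bounds}(b) says that
$\EE\Mbar(\Zbar_{t_{n-1}})\leq M_2$, which is exactly
\cite[Assumption 4.6(b)]{BBD}. For $p\geq2$ it asks for that bound at each state
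from which the scheme draws an event time. The induction in
\cite[Section 6.2]{BBD} relies on this too, since it restarts the scheme at an
event, but the printed assumption mentions only mesh points.
Example~\ref{ex:counter} shows that mesh points alone are not enough. The
distinction disappears when the processes are bounded and $\Mbar$ is bounded on
bounded sets, as is presupposed in \cite[Lemma A.3 and Example 5.1]{BBD}, because
(b) then holds automatically.
\end{remark}

\begin{theorem}\label{thm:main}
Consider the PD scheme of any order $p\geq1$, or the FD scheme with $p=1$. Under
Assumptions~\ref{ass:pdmp}--\ref{ass:bounds} there is a constant $K$ such that,
for every mesh,
\[
 \cW_1\big(\cP_T(z,\cdot),\overline\cP_T(z,\cdot)\big)
 \leq K\sum_{n=1}^N\delta_n^{p+1}.
\]
In particular, with $K_2=K$ and any $K_1>0$, the distance is at most
$K_2\sum_{k=1}^N\delta_k^{p+1}\prod_{\ell=k}^N(1+\delta_\ell K_1)$. For a
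constant step size $\delta$ it is at most
$KT\delta^p\leq\delta^p(e^{TK_1}-1)K_2/K_1$.
\end{theorem}

The last two bounds are those of \cite[Theorem 4.9]{BBD}, where the constants
also depend on $T$. The proof is in Section~\ref{sec:proof}.

\subsection{Error bounds in total variation distance}

In this subsection and the next, the flow and the jumps are exact:
$\phibar^q=\varphi$ and $\Fbar^q_i=F_i$. Of the assumptions above we keep only
Assumption~\ref{ass:approx}(c).

\begin{assumption}\label{ass:tv}
Run the $n$th step of the PD scheme from the exact state $Z_{t_{n-1}}$. Define
$A_j,Y_j$ for this step as in Section~\ref{sec:algorithms}, and let $h_p$ be the
time that remains after the $p$th event. There is $L$ such that, for every mesh
and every $n$,
\[
 \EE[\Mbar(Y_j)\one_{A_j}]\leq L\delta_n^j\quad(0\leq j<p),\qquad
 \EE\Big[\one_{A_p}\int_0^{h_p}\lambda(\varphi_s(Y_p))\,\dd s\Big]
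 \leq L\delta_n^{p+1}.
\]
\end{assumption}

\begin{theorem}\label{thm:tv}
Under Assumptions~\ref{ass:approx}(c) and~\ref{ass:tv} there is a constant $D$
such that, for every mesh, the PD scheme of order $p$ satisfies
\[
 d_{TV}\big(\cP_T(z,\cdot),\overline\cP_T(z,\cdot)\big)
 \leq1-\exp\Big(-D\sum_{n=1}^N\delta_n^{p+1}\Big).
\]
\end{theorem}

The proof is in Section~\ref{sec:prooftv}.

\begin{remark}
This is our version of \cite[Theorem 4.17]{BBD}. For $p=1$,
Assumption~\ref{ass:tv} holds if $\Mbar(X)$ and
$\lambdabar^1_i(X,r)\,\lambda(\varphi_s(F_i(\varphi_r(X),U)))$ have uniformly
bounded means for $X=Z_{t_{n-1}}$ and $r+s\leq\delta_n$. Up to the placing of the
time arguments, these are weaker forms of two of the three bounds in
\cite[Assumption 4.14]{BBD}. For $p\geq2$, Example~\ref{ex:counter} shows that
the bounds in \cite[Assumption 4.15]{BBD} do not suffice.
\end{remark}

\subsection{Error bounds that are uniform in time}

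Let $p=m=1$, write $Q=Q_1$ and $\lambdabar=\lambdabar^1_1$, and allow the mesh to
be infinite.

\begin{assumption}\label{ass:long}
There are a function $\Gbar\geq1$, a probability measure $\mu$ with
$\mu(\Gbar)<\infty$, and constants $R_1,R_2,\omega,H>0$ with the following
properties.
\begin{enumerate}[(a),itemsep=0pt]
 \item $\cP_t\Gbar<\infty$, and $|\cP_tg-\mu(g)|\leq R_1e^{-\omega t}\Gbar$
 whenever $|g|\leq\Gbar$.
 \item For each $k$ we have $\EE\Gbar(\Zbar_{t_k})<\infty$ and
 $\EE\Gamma_k(\Zbar_{t_{k-1}})\leq H$. Here $W=\Gbar+Q\Gbar$ and
 \[
  \Gamma_k(x)=\sup_{r,s\geq0,\ r+s\leq\delta_k}\Big\{\Mbar(x)W(\varphi_r(x))
  +\lambdabar(x,r)\,Q[(\lambda W)\circ\varphi_s](\varphi_r(x))\Big\}.
 \]
 For the FD scheme, $\lambdabar(x,r)\Gbar(x)$ is added inside the braces.
\end{enumerate}
For the PD scheme let $\mathcal G_1=\{g:|g|\leq\Gbar\}$. For the FD scheme let
$\mathcal G_1$ consist of those $|g|\leq\Gbar$ for which, for all $t$, $x$ and
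$\delta\leq\delta_0$, the map
$r\mapsto Q[(\cP_tg)\circ\varphi_{\delta-r}](\varphi_r(x))$ has Lipschitz
constant at most $R_2e^{-\omega t}\Gbar(x)$ on $[0,\delta]$.
\end{assumption}

\begin{theorem}\label{thm:long}
Under Assumptions~\ref{ass:approx}(c) and~\ref{ass:long}, for all
$g\in\mathcal G_1$ and $n\geq1$,
\[
 |\EE g(\Zbar_{t_n})-\EE g(Z_{t_n})|
 \leq(2R_1+R_2)H\sum_{k=1}^n\delta_k^2e^{-\omega(t_n-t_k)}.
\]
\end{theorem}

The proof is in Section~\ref{sec:prooflong}.

\begin{remark}
This is our version of \cite[Theorem 4.24]{BBD}. The Lipschitz condition is the
integrated form of the commutator bound in \cite[Assumption 4.21]{BBD}.
Invariance of $\mu$ under $Q$ is not needed. The function $\Gamma_k$ resembles
the one in \cite[Assumption 4.22]{BBD}, but we do not claim that either moment
condition implies the other.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Zig-Zag sampler]
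Let $E=\R^d\times\{-1,1\}^d$ and $\varphi_s(x,v)=(x+sv,v)$. Let $F_i$ reverse the
sign of $v_i$, and let $\lambda_i(x,v)=(v_i\partial_i\psi(x))_+$, where
$\psi\in\mathcal C^{p+1}$ has bounded Hessian. Keep the flow and the jumps exact.
Let $\lambdabar^q_i$ be the positive part of the Taylor polynomial of degree
$q-1$ of $s\mapsto v_i\partial_i\psi(x+sv)$. Then $\Mbar$ can be taken bounded on
bounded sets, and both processes move at bounded speed. Hence
Theorem~\ref{thm:main} applies with order $p$.
\end{example}

\begin{example}[Moment bounds at mesh points do not suffice]\label{ex:counter}
Take $p=2$, $m=1$, $\lambda=1$ and $T=\delta_0=1$. On the compact space
$E=[0,1]^2\times\{-1,1\}$ put
\[
 \varphi_s(a,w,v)=(ae^{-s},w,v),\qquad F((a,w,v),U)=(1,U,-v),
\]
with $U$ uniform on $[0,1]$, and start at $z=(0,0,1)$. All approximations are
exact, except that $\lambdabar^1((a,w,v),s)=0$ when $a=1$ and
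$0<w\leq\sqrt\delta$. Assumptions~\ref{ass:pdmp}, \ref{ass:approx}
and~\ref{ass:bounds}(a) hold with $\Mbar(a,w,v)=w^{-2}\one_{\{a=1,\,w>0\}}$. At a
mesh point both processes have $a<1$ almost surely, so
$\Mbar(\Zbar_{t_n})=\Mbar(Z_{t_n})=0$ for every mesh.

Let $\delta_n=\delta=1/N$. Whatever its starting state, a step has exactly one
event with probability
\[
 \sqrt\delta\,(1-e^{-\delta})+(1-\sqrt\delta)\,\delta e^{-\delta}
 =\delta e^{-\delta}+\tfrac12\delta^{5/2}+O(\delta^3),
\]
and otherwise it has none or two. So each step multiplies the mean of $v$ by
$e^{-2\delta}-\delta^{5/2}+O(\delta^3)$. At time $1$ this mean is
$e^{-2}(1-\delta^{3/2}+O(\delta^2))$ for the scheme and $e^{-2}$ for the PDMP.
Neither the Wasserstein nor the total variation error is $O(\delta^2)$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two lemmas}

The first lemma computes the effect of using wrong rates up to the next event.

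\begin{lemma}\label{lem:identity}
Let $f$ be bounded and $u_t=\cP_{T-t}f$. Fix $x\in E$ and $0\leq t<t+h\leq T$,
and write $x_s=\varphi_s(x)$. Draw $(\tau,I)$ with arbitrary bounded rates
$\ell_i$. Let $(t',x')=(t+\tau,F_I(x_\tau,U))$ if $\tau<h$, and
$(t',x')=(t+h,x_h)$ otherwise. Then
\begin{equation}\label{eq:identity}
 \EE u_{t'}(x')-u_t(x)
 =\int_0^hS_\ell(s)\sum_i\big(\ell_i(s)-\lambda_i(x_s)\big)
   J_iu_{t+s}(x_s)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Put $w(s)=u_{t+s}(x_s)$, $k_i(s)=Q_iu_{t+s}(x_s)$ and
$S(s)=\exp(-\int_0^s\lambda(x_r)\,\dd r)$. Conditioning the PDMP on its first
event gives
\[
 w(0)=S(r)w(r)+\int_0^rS(s)\sum_i\lambda_i(x_s)k_i(s)\,\dd s,
 \qquad 0\leq r\leq h.
\]
Hence $w$ is absolutely continuous, and $w'=-\sum_i\lambda_i(x_s)(k_i-w)$ almost
everywhere. By the product rule,
\[
 (S_\ell w)'+S_\ell\sum_i\ell_ik_i
 =S_\ell\sum_i\big(\ell_i-\lambda_i(x_s)\big)(k_i-w).
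\]
Integrating over $[0,h]$ gives \eqref{eq:identity}, because
$\EE u_{t'}(x')=S_\ell(h)w(h)+\int_0^hS_\ell\sum_i\ell_ik_i\,\dd s$.
\end{proof}

Under Assumption~\ref{ass:pdmp}, parts (a) and (b) and Gr\"onwall's inequality
give, for Lipschitz $g$,
\begin{equation}\label{eq:J}
 |J_ig|\leq D_1\Lip(g),\qquad \Lip(J_ig)\leq(1+D_2)\Lip(g),\qquad
 \Lip(\varphi_s)\leq e^{Cs}.
\end{equation}

\begin{lemma}\label{lem:lip}
Suppose that Assumption~\ref{ass:pdmp} holds and that $\lambda_i\leq\Lambda$ for
all $i$, where $\Lambda>0$. Put $\kappa=m(D_1D_4+\Lambda(1+D_2))$. Then
$\Lip(\cP_tf)\leq e^{(C+\kappa)t}\Lip(f)$ for bounded Lipschitz $f$.
\end{lemma}

\begin{proof}
The operator $Rg=g+(m\Lambda)^{-1}\sum_i\lambda_iJ_ig$ is a Markov kernel. By
\eqref{eq:J}, $\Lip(Rg)\leq\rho\Lip(g)$ with $\rho=1+\kappa/(m\Lambda)$. By
Poisson thinning (\cite{LS}, \cite[Section 2]{DGM}), the PDMP has the law of the
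process that follows the flow and is moved by $R$ at the points of an independent
Poisson process of intensity $m\Lambda$. Condition on the $N_t$ points in
$[0,t]$. The conditional mean of $f(Z_t)$, as a function of the initial state, is
obtained from $f$ by $N_t$ applications of $R$ and by compositions with flows of
total duration $t$. Its Lipschitz constant is therefore at most
$e^{Ct}\rho^{N_t}\Lip(f)$. Finally, $\EE\rho^{N_t}=e^{\kappa t}$.
\end{proof}

\subsection{The error estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to bounded rates. If they are bounded already, let $\Lambda>0$ be
a bound and put $E_0=E$. Otherwise put $E_0=\{x\in E:\|x\|\leq B\}$. The set
$\{\varphi_s(x):x\in E_0,\ 0\leq s\leq\delta_0\}$ is bounded, so the $\lambda_i$
are bounded on it by some $\Lambda>0$. Replace $\lambda_i$ by
$\min(\lambda_i,\Lambda)$, and leave the scheme as it is. The law of $Z_T$ does
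not change, since $Z$ stays in $E_0$ up to time $T$. Assumption~\ref{ass:pdmp}
still holds, and Assumption~\ref{ass:approx}(c) still holds for $x\in E_0$, where
all stages of positive order start.

Fix a bounded $f$ with $\Lip(f)\leq1$, and let $u_t=\cP_{T-t}f$. By
Lemma~\ref{lem:lip} and \eqref{eq:J},
\[
 \Lip(u_t)\leq c,\qquad |J_iu_t|\leq c\qquad(0\leq t\leq T).
\]
Here and below $c$ denotes a constant, varying from line to line, that does not
depend on $f$, the mesh or the state. Since $u_0(z)=\EE f(Z_T)$ and $u_T=f$, it
is enough by \eqref{eq:KR} to prove that
\begin{equation}\label{eq:goal}
 \big|\EE\big[u_{t_n}(\Zbar_{t_n})-u_{t_{n-1}}(\Zbar_{t_{n-1}})\big]\big|
 \leq c\,\delta_n^{p+1}
\end{equation}
and to sum over $n$. Write $\delta=\delta_n$ and $V=1+\Mbar$.

\medskip\noindent\textbf{Step (i): one stage.}
Consider a stage \eqref{eq:stage} of order $q\geq1$ from $(t,x)$ with $x\in E_0$.
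Its rates are at most $\Lambda+\delta^q\Mbar(x)$, so
\begin{equation}\label{eq:prob}
 \PP(\tau<h)\leq c\,\delta V(x).
\end{equation}
By Assumptions~\ref{ass:approx}(a),(b) and~\ref{ass:pdmp}(b), for $s\leq\delta$,
\begin{equation}\label{eq:jump}
 \EE\|\Fbar^q_i(\phibar^q_s(x),U)-F_i(\varphi_s(x),U)\|
 \leq M_1\delta^q+D_2\tilde C\delta^{q+1}\leq c\,\delta^q .
\end{equation}
Let $x'$ be as in Lemma~\ref{lem:identity}, with the same $(\tau,I,U)$ as the
stage. That lemma and Assumption~\ref{ass:approx}(c) give
$|\EE u_{t'}(x')-u_t(x)|\leq c\,\delta^{q+1}\Mbar(x)$. By
Assumption~\ref{ass:approx}(a) and \eqref{eq:jump},
$\EE\|\overline x'-x'\|\leq\tilde C\delta^{q+1}+c\,\delta^q\,\PP(\tau<h)$.
Together with \eqref{eq:prob}, these yield
\begin{equation}\label{eq:q}
 |\EE u_{t'}(\overline x')-u_t(x)|\leq c\,\delta^{q+1}V(x).
\end{equation}
In a stage of order $0$, from any $x\in E$, the rates are wrong by at most
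$\Lambda$ and $\|\overline x'-x'\|\leq\tilde C\delta^2$. So
Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:zero}
 |u_{t'}(\overline x')-u_t(x)|\leq c\,\delta .
\end{equation}

\medskip\noindent\textbf{Step (ii): the PD schemes.}
By \eqref{eq:prob} and Assumption~\ref{ass:bounds}(b), for $j<p$,
\[
 \PP(A_{n,j+1})\leq c\,\delta\,\EE[V(Y_{n,j})\one_{A_{n,j}}]
 \leq c\,\delta\,\PP(A_{n,j}).
\]
Hence $\PP(A_{n,j})\leq c\,\delta^j$ for $j\leq p$. The increment in
\eqref{eq:goal} is the sum of the increments of $u$ over the stages of the step.
Condition on the start of each stage, and apply \eqref{eq:q} with
Assumption~\ref{ass:bounds}(b), or \eqref{eq:zero} when $j=p$. The left side of
\eqref{eq:goal} is then at most
\[
 c\sum_{j=0}^p\delta^{p-j+1}\,\PP(A_{n,j})\leq c\,\delta^{p+1}.
\]

\medskip\noindent\textbf{Step (iii): the FD scheme.}
Condition on $\Zbar_{t_{n-1}}=x\in E_0$, and run a PD step of order $1$ from $x$
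with the same $(\tau,I,U)$. By \eqref{eq:prob}, \eqref{eq:q} and \eqref{eq:zero},
the expected increment of $u$ over this PD step is at most $c\,\delta^2V(x)$ in
absolute value. The two steps agree if there is no event. Given an event
$(\tau,I)=(s,i)$, they end at
\[
 \Fbar^1_i(\phibar^1_\delta(x),U)\qquad\text{and}\qquad
 \phibar^1_{\delta-s}\big(\Fbar^1_i(\phibar^1_s(x),U)\big).
\]
Removing the bars moves each point by at most $c\,\delta$ in mean, by
\eqref{eq:jump}, Assumption~\ref{ass:approx}(a) and \eqref{eq:J}. Without the
bars their mean distance is at most $D_3\delta$, by
Assumption~\ref{ass:pdmp}(c). So the mean distance between the two steps is at
most $c\,\delta\,\PP(\tau<\delta)\leq c\,\delta^2V(x)$. Since $u_{t_n}$ is
Lipschitz and $\EE V(\Zbar_{t_{n-1}})\leq1+M_2$, we obtain \eqref{eq:goal} with
$p=1$.
\end{proof}

\begin{remark}
Assumption~\ref{ass:pdmp}(c) was used only for the FD scheme. The integrator
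$\phibar^0$ entered only through an error of size $c\,\delta$. When the scheme is
bounded one may therefore also leave the state at rest after the $p$th event, as
the pseudo-code of \cite[Algorithm 5]{BBD} does.
\end{remark}

\section{Proof of Theorem~\ref{thm:tv}}\label{sec:prooftv}

The flow and the jumps are now exact, so Lemma~\ref{lem:identity} gives the
expected increment over a stage exactly. Let $\Pi_n$ be the transition kernel of
the $n$th step, and let $0\leq g\leq1$. Apply the lemma with horizon $t_n$ and
$f=g$, so that $|J_iu_t|\leq1$. The stage of order $p-j\geq1$ contributes at most
$m\delta_n^{p-j+1}\Mbar(Y_j)$, and the stage of order $0$ at most
$\int_0^{h_p}\lambda(\varphi_s(Y_p))\,\dd s$. By Assumption~\ref{ass:tv},
\[
 |\cP_{t_{n-1}}(\Pi_n-\cP_{\delta_n})g(z)|\leq(mp+1)L\,\delta_n^{p+1}.
\]
Now use
$\Pi_1\cdots\Pi_N-\cP_T
=\sum_n\cP_{t_{n-1}}(\Pi_n-\cP_{\delta_n})\Pi_{n+1}\cdots\Pi_N$. It shows that
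the total variation distance $\Delta$ satisfies
$\Delta\leq(mp+1)L\sum_n\delta_n^{p+1}$.

To obtain the exponential form, let $\pi>0$ be the probability that $Z$ has no
event on $[0,T]$. Assumption~\ref{ass:tv} with $j=0$ gives
$\Mbar(\varphi_{t_{n-1}}(z))\leq L/\pi$. So the scheme has no event with
probability at least $\eta=\pi\exp(-mLT\delta_0^p/\pi)$. Both laws thus give mass
at least $\eta$ to $\varphi_T(z)$, and $\Delta\leq1-\eta$. Hence
$-\log(1-\Delta)\leq\Delta/(1-\Delta)\leq\Delta/\eta$, and we may take
$D=(mp+1)L/\eta$. \qed

\section{Proof of Theorem~\ref{thm:long}}\label{sec:prooflong}

Let $u_t=\cP_{t_n-t}g$, and consider step $k$ from a state $x$ with
$\Gamma_k(x)<\infty$. Write $\delta=\delta_k$ and
$\varepsilon_k=e^{-\omega(t_n-t_k)}$. Since $J_1$ annihilates constants,
Assumption~\ref{ass:long}(a) gives $|J_1u_t|\leq R_1\varepsilon_kW$ for
$t\leq t_k$. Lemma~\ref{lem:identity} applies to $g$, because boundedness served
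only for integrability in its proof. Here the first event formula converges
absolutely as $\cP_t\Gbar<\infty$, and the other integrals do so as
$\Gamma_k(x)<\infty$.

Adding the contributions of the two stages, the expected increment of $u$ over a
PD step is at most, in absolute value,
\[
 R_1\varepsilon_k\int_0^\delta\Big(\delta\Mbar(x)W(\varphi_r(x))
 +\lambdabar(x,r)\int_0^{\delta-r}
   Q[(\lambda W)\circ\varphi_s](\varphi_r(x))\,\dd s\Big)\dd r
 \leq2R_1\varepsilon_k\delta^2\Gamma_k(x).
\]
The FD scheme moves an event at time $r$ to time $\delta$. By the definition of
$\mathcal G_1$, this changes the mean of $u_{t_k}$ by at most
$R_2\varepsilon_k\Gbar(x)\int_0^\delta(\delta-r)\lambdabar(x,r)\,\dd r
\leq R_2\varepsilon_k\delta^2\Gamma_k(x)$. Take $x=\Zbar_{t_{k-1}}$, take
expectations, and sum over $k$. \qed

\begin{thebibliography}{99}

\bibitem{AB} A. Alfonsi and V. Bally. A generic construction for high order
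approximation schemes of semigroups using random grids. \emph{Numer. Math.} 148
(2021). arXiv:1905.08548.

\bibitem{BGR} V. Bally, D. Goreac and V. Rabiet. Regularity and stability for the
semigroup of jump diffusions with state-dependent intensity. \emph{Ann. Appl.
Probab.} 28 (2018). arXiv:1707.02713.

\bibitem{BBD} A. Bertazzi, J. Bierkens and P. Dobson. Approximations of Piecewise
Deterministic Markov Processes and their convergence properties.
\emph{Stochastic Process. Appl.} 154 (2022), 91--153. arXiv:2109.11827.

\bibitem{BDM} A. Bertazzi, P. Dobson and P. Monmarch\'e. Piecewise deterministic
sampling with splitting schemes. \emph{J. Mach. Learn. Res.} 26 (2025).
arXiv:2301.02537.

\bibitem{ZZ} J. Bierkens, P. Fearnhead and G. Roberts. The Zig-Zag process and
super-efficient sampling for Bayesian analysis of big data. \emph{Ann. Statist.}
47 (2019), 1288--1320.

\bibitem{Davis} M. H. A. Davis. \emph{Markov Models and Optimization}. Chapman \&
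Hall, 1993.

\bibitem{DGM} A. Durmus, A. Guillin and P. Monmarch\'e. Piecewise deterministic
Markov processes and their invariant measures. \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 57 (2021), 1442--1475. arXiv:1807.05421.

\bibitem{Graham} C. Graham. McKean--Vlasov It\^o--Skorohod equations, and
nonlinear diffusions with discrete jump sets. \emph{Stochastic Process. Appl.} 40
(1992), 69--82.

\bibitem{LTT} V. Lemaire, M. Thieullen and N. Thomas. Thinning and multilevel
Monte Carlo methods for piecewise deterministic (Markov) processes with an
application to a stochastic Morris--Lecar model. \emph{Adv. in Appl. Probab.} 52
(2020), 138--172.

\bibitem{LS} P. A. W. Lewis and G. S. Shedler. Simulation of nonhomogeneous
Poisson processes by thinning. \emph{Naval Res. Logist. Quart.} 26 (1979),
403--413.

\bibitem{Riedler} M. G. Riedler. Almost sure convergence of numerical
approximations for Piecewise Deterministic Markov Processes. \emph{J. Comput.
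Appl. Math.} 239 (2013). arXiv:1112.1190.

\bibitem{RS} D. Rudolf and N. Schweizer. Perturbation theory for Markov chains
via Wasserstein distance. \emph{Bernoulli} 24 (2018). arXiv:1503.04123.

\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical
schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.}
8 (1990), 483--509.

\bibitem{Villani} C. Villani. \emph{Topics in Optimal Transportation}. American
Mathematical Society, 2003.

\end{thebibliography}
\end{document}
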